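\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage{tikz-cd}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section} \numberwithin{theorem}{section}
\allowdisplaybreaks
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}

\title[A multidimensional Kerov theorem]
{Macdonald-positive representations, Toeplitz minors and a multidimensional Kerov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
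We classify the finite-dimensional representations of the algebra of symmetric functions that occur inside representations in which all Macdonald functions act by non-negative matrices, and we find sharp inequalities for the eigenvalues. This answers a question of Matveev. In dimension one the argument gives a new proof of the Kerov conjecture.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Rigidity phenomena}
Our goal is theorem \ref{Main}, which is a rigidity statement in the following sense. A homomorphism from a polynomial algebra may take any values on the generators. Asking it to be non-negative on a distinguished basis imposes nothing but inequalities. Sometimes these inequalities force a product formula. The classical instance concerns the algebra $\Lambda$ of symmetric functions over $\R$, its generators $h_k$ and its basis of Schur functions.

\begin{proposition}[Edrei-Thoma theorem]
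\label{EdreiThoma}
A homomorphism $\theta:\Lambda\to\R$ is non-negative on all Schur functions if and only if
\begin{align*}
\sum_{k\geq 0}\theta(h_k)u^k=e^{\gamma u}\prod_{i\geq 1}\frac{1+\beta_i u}{1-\alpha_i u}
\end{align*}
for some $\alpha_i,\beta_i,\gamma\geq 0$ with $\sum_i(\alpha_i+\beta_i)<\infty$.
\end{proposition}

Kerov conjectured, and Matveev proved \cite{M19}, the analogue for Macdonald functions (theorem \ref{Kerov} below). Later Matveev \cite{M23} used the stochastic six-vertex model to construct a \emph{matrix-valued} homomorphism that sends all Hall-Littlewood functions to non-negative matrices. He regarded this as a multidimensional version of the ``if'' part of the classification, and asked for a multidimensional version of the ``only if'' part \cite[Sec.~2]{M23}. Theorem \ref{Main} supplies one for all Macdonald parameters. It completes the following square.
\[\begin{tikzcd}[column sep=huge]
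\text{Proposition \ref{EdreiThoma}} \arrow{r}{(q,t)} \arrow[swap]{d}{\text{matrices}} & \text{Theorem \ref{Kerov}} \arrow{d}{\text{matrices}} \\
\text{Theorem \ref{Main} for $q=t$} \arrow{r}{(q,t)} & \text{Theorem \ref{Main}}
\end{tikzcd}
\]
Non-negative matrices have complex eigenvalues, so positivity is lost on passing to the spectrum. We get around this in three steps.
\begin{enumerate}
\item Replacing positivity by a growth bound, which every eigenvalue inherits.
\smallskip
\item Transferring the bound from Macdonald functions to Toeplitz minors.
\smallskip
\item Recovering the poles, the zeros and the exponential type of the generating function from these bounds.
\end{enumerate}
The top row of the square is not used in the argument. We obtain it as a consequence.

\subsection{Macdonald symmetric functions}
Fix real parameters $-1<q,t<1$. We follow \cite[Ch.~VI]{Mac95} and write $P_\la$ and $Q_\la=b_\la P_\la$ for the Macdonald functions, $g_k=Q_{(k)}$ for the one-row functions and $p_k$ for the power sums. The choices $q=t$ and $q=0$ give the Schur and the Hall-Littlewood functions.

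A \emph{specialization} is a unital homomorphism $\chi:\Lambda\to\CC$. It is determined by the formal series
\begin{align}
\label{Generating}
G_\chi(u):=\sum_{k\geq 0}\chi(g_k)u^k=\exp\left(\sum_{k\geq 1}\frac{1-t^k}{1-q^k}\,\chi(p_k)\frac{u^k}{k}\right).
\end{align}
It is \emph{positive} if $\chi(P_\la)\geq 0$ for all $\la$. By a \emph{triple} $(z,w,c)$ we mean a complex number $c$ and two absolutely summable complex sequences $z,w$, each listed in order of non-increasing modulus. Finite sequences are padded with zeros. A triple defines the specialization $\rho(z,w,c)$ with generating function
\begin{align}
\label{Product}
e^{cu}\prod_{i\geq 1}\Pi(z_iu)\prod_{j\geq 1}(1+w_ju),\qquad\text{where}\quad \Pi(u):=\frac{(tu;q)_\infty}{(u;q)_\infty}=\prod_{j\geq 0}\frac{1-tq^ju}{1-q^ju}.
\end{align}

\begin{theorem}[\cite{M19}]
\label{Kerov}
A specialization is positive if and only if it equals $\rho(\alpha,\beta,\gamma)$ for a triple with non-negative entries.
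\end{theorem}

Different complex triples may define the same specialization, because $\Pi(u)(1-u)=\Pi(qu)(1-tu)$. Call a triple \emph{reduced} if $z_i+w_j=0$ holds only when $z_i=w_j=0$. A reduced triple is determined by \eqref{Product}, up to the order of entries of equal modulus. Indeed, the poles nearest to the origin are exactly the points $1/z_i$ with $|z_i|=|z_1|$, counted with multiplicity. Dividing out the corresponding factors and repeating, we recover $z$. What is left determines $w$ and $c$.

\begin{definition}
Let $\theta=\rho(\alpha,\beta,\gamma)$ for a non-negative triple. Denote by $\Omega(\theta)$ the set of specializations $\rho(z,w,c)$ such that
\begin{align}
\label{Inequalities}
|z_1\cdots z_r|\leq\alpha_1\cdots\alpha_r,\qquad |w_1\cdots w_r|\leq\beta_1\cdots\beta_r\quad\text{for all }r\geq 1,\qquad |c|\leq\gamma.
\end{align}
\end{definition}

\subsection{Positive representations}
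A \emph{representation} is a unital homomorphism $\Theta:\Lambda\to\operatorname{End}(V)$, where $V$ is a finite-dimensional real vector space. A specialization $\chi$ is an \emph{eigenvalue} of $\Theta$ if some non-zero $v\in V\otimes\CC$ satisfies $\Theta(f)v=\chi(f)v$ for all $f\in\Lambda$.

\begin{definition}
A representation with a chosen basis is \emph{positive} if all the matrices $\Theta(P_\la)$ have non-negative entries. It is \emph{$\theta$-stochastic} if, in addition, these matrices or their transposes have a common eigenvector with strictly positive coordinates and eigenvalue $\theta$.
\end{definition}

Such a $\theta$ is necessarily positive. Every positive representation is built from stochastic ones. To see this, define $\dim\la$ by $p_1^n=\sum_{|\la|=n}\dim\la\cdot P_\la$. These numbers are strictly positive by the Pieri formula, so in a positive representation
\begin{align}
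\label{Entrywise}
0\leq\dim\la\cdot\Theta(P_\la)\leq\Theta(p_1)^{|\la|}\qquad\text{entrywise.}
\end{align}
Order the basis so that $\Theta(p_1)$ is block triangular with irreducible or $1\times 1$ diagonal blocks. By \eqref{Entrywise} all $\Theta(f)$ have the same block form. The Perron root of each diagonal block of $\Theta(p_1)$ is simple, so its Perron vector is a common eigenvector for that block.

For an example, take $q=0$, $0\leq t<1$ and $a_1,\ldots,a_n\geq 0$. The six-vertex representation of \cite{M23} has dimension $2^n$. By the main theorem of that paper and its corollary, it is $\theta$-stochastic for $\theta=\rho(a,0,0)$. Its transfer operator is triangular in the lexicographic order, and its eigenvalues are obtained from $\theta$ by replacing some of the $a_i$ with $0$.

\subsection{Statement of the main result}

\begin{theorem}
\label{Main}
Let $-1<q,t<1$.

\smallskip
\noindent{\rm I.} For a representation $\Theta$ the following conditions are equivalent.
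\begin{enumerate}[\rm(a)]
\item $\Theta$ is isomorphic to a subquotient of a positive representation.
\item For some positive specialization $\theta$, the direct sum $\Theta\oplus\theta$ is positive in a suitable basis.
\item The norms $\|\Theta(g_k)\|$ grow at most exponentially, and every eigenvalue of $\Theta$ has the form $\rho(z,w,c)$.
\end{enumerate}

\smallskip
\noindent{\rm II.} Every eigenvalue of a $\theta$-stochastic representation lies in $\Omega(\theta)$. Conversely, let $(z,w,c)$ satisfy \eqref{Inequalities}, let $d\geq 3$ and put $s=\cos(\pi/d)$. Then $\rho(sz,sw,sc)$ is an eigenvalue of a $\theta$-stochastic representation of dimension $d$. Thus $\Omega(\theta)$ is the closure, under pointwise convergence, of the set of eigenvalues of $\theta$-stochastic representations.
\end{theorem}

The question in \cite{M23} was posed for the algebra $\Lambda_n$ of symmetric polynomials in $n$ variables. In that setting the answer reads as follows.

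\begin{corollary}
Suppose a $\theta$-stochastic representation factors through $\Lambda_n$. Then $\theta$ is the evaluation at a point $\alpha\in\R^n_{\geq 0}$, and every eigenvalue is the evaluation at a point $z\in\CC^n$ with $|z_1\cdots z_r|\leq\alpha_1\cdots\alpha_r$ for $1\leq r\leq n$.
\end{corollary}

\begin{proof}
Every homomorphism $\Lambda_n\to\CC$ is the evaluation at some $z\in\CC^n$, so its reduced triple is $(z,0,0)$. Non-negative triples are reduced, which gives the claim about $\theta$. By theorem \ref{Growth} below, \eqref{Inequalities} holds for the reduced triple of any element of $\Omega(\theta)$.
\end{proof}

The core of theorem \ref{Main} is a statement about one complex specialization. Let $f^\la$ be the number of standard tableaux of shape $\la$. Call $\chi$ \emph{tempered} if there is a constant $A$ such that $f^\la|\chi(P_\la)|\leq A^{|\la|}$ for all $\la$. Say that $\chi$ is \emph{dominated} by $\theta$ if $|\chi(P_\la)|\leq\theta(P_\la)$ for all $\la$.

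\begin{theorem}
\label{Growth}
{\rm(i)} A specialization is tempered if and only if it equals $\rho(z,w,c)$ for some triple. The triple can be chosen reduced.

{\rm(ii)} Let $\theta=\rho(\alpha,\beta,\gamma)$ for a non-negative triple. A specialization is dominated by $\theta$ if and only if it lies in $\Omega(\theta)$. In this case its reduced triple satisfies \eqref{Inequalities}.
\end{theorem}

\begin{remark}
No product formula can hold for the matrices themselves. The representation with
$\sum_k\Theta(g_k)u^k=\left(\begin{smallmatrix}1&\ u+u^2+u^4+u^8+\cdots\\0&1\end{smallmatrix}\right)$
satisfies (c). Hence there is a positive representation of dimension $3$ whose generating function has no meromorphic continuation beyond the unit disc. We also do not try to list the spectra that occur in a prescribed dimension. Already for $\Lambda_1$ that is the inverse eigenvalue problem for non-negative matrices.
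\end{remark}

\subsection{Paper outline}
Section \ref{Earlier} compares our results with earlier work and gives an example of a negative Macdonald structure constant. Section \ref{Estimates} collects identities for Macdonald functions and derives upper and lower bounds from them. In section \ref{Minors} we pass to Toeplitz minors. Section \ref{Proof} contains the proofs of theorems \ref{Growth}, \ref{Kerov} and \ref{Main}, in this order.

\section{Positive specializations and structure constants}
\label{Earlier}
Proposition \ref{EdreiThoma} was proved in \cite{ASW52}, \cite{Edr52} and independently in \cite{Th64}. These proofs first strip off the poles and zeros of the generating function one at a time, preserving positivity. They then apply Nevanlinna theory to the remaining entire function. Other proofs were found by Vershik and Kerov \cite{VK81} and by Okounkov \cite{Ok97}. The Jack analogue is due to Kerov, Okounkov and Olshanski \cite{KOO98}.

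Theorem \ref{Kerov} was conjectured in \cite{Ker92}. The proof in \cite{M19} keeps the removal of poles, and replaces Nevanlinna theory by a probabilistic argument on the Young graph. Finding a function-theoretic proof of this second step is mentioned there as an interesting problem \cite[Sec.~1.4]{M19}. Step 4 in subsection \ref{ProofGrowth} is such a proof. We borrow from \cite{M19} the plan of dividing by the factors $\Pi(zu)$ and treating zeros by duality. The justification has to be different, since the arguments of \cite{M19} rely on positivity.

Recently Gorin \cite{G26} showed, for $0\leq q,t<1$, that the parameters of a positive specialization are the row and column frequencies of the associated random Young diagrams. The elementary weight estimates \eqref{RowBound} and \eqref{EdgeBound} below have counterparts in \cite{G26}, as does the comparison of a Macdonald polynomial with its leading monomial. Theorem \ref{Growth}(ii) can be viewed as an infinite-rank relative of the Helgason-Johnson description of bounded spherical functions \cite{HJ69}. The use of Hankel determinants to study singularities goes back to Hadamard \cite{Had92}; see also \cite{Edr40}.

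One may ask whether $\Lambda$, acting on itself by multiplication, is an infinite-dimensional positive representation. This means that the structure constants of the basis $P_\la$ are non-negative. On the strength of numerical experiments, it was suggested in \cite[Sec.~1.2]{M19} that this may hold in both squares $0\leq q,t<1$ and $-1<q,t\leq 0$. We do not settle the first case, and nothing below depends on it. The second case fails.

\begin{proposition}
For $q=0$ the coefficient of $P_{(4,3,2,1)}$ in $P_{(3,2,1)}P_{(2,2)}$ is $2-2t^2+t^3$. In particular, this structure constant is negative for all $(q,t)$ near $(0,-0.9)$.
\end{proposition}

\begin{proof}
By \cite[III.(3.2)]{Mac95} the coefficient of $P_\la$ in $e_kP_\mu$ is the product of Gaussian binomial coefficients $\prod_i\binom{\la_i'-\la_{i+1}'}{\la_i'-\mu_i'}_t$. This gives
\begin{align*}
P_{(2,2)}=e_2^2-(1+t)e_3e_1+(t+t^3)e_4.
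\end{align*}
The diagrams between $(3,2,1)$ and $(4,3,2,1)$ have column lengths $(3,2,1,0)+\varepsilon$ with $\varepsilon\in\{0,1\}^4$. The step from $(3,2,1)$ to such a diagram has weight $(1+t)^j$, where $j$ is the number of $i\leq 3$ with $\varepsilon_i>\varepsilon_{i+1}$. The step from it to $(4,3,2,1)$ has weight $1$. With $y=1+t$, the coefficient is therefore $(1+4y+y^2)-y(1+3y)+t+t^3=2-2t^2+t^3$. The last claim follows by continuity.
\end{proof}

\section{Identities and estimates for Macdonald functions}
\label{Estimates}
The letter $C$ stands for positive constants that depend only on $q,t$ and may change from line to line. We put $\zeta=\max(|q|,|t|,1/2)$ and $a^\la=\prod_i a_i^{\la_i}$. We write $\binom{n}{\la}=n!/\prod_i\la_i!$, and $\mu\leq\la$ for the dominance order. If $a_1\geq a_2\geq\cdots>0$ and $\mu\leq\la$, then $a^\mu\leq a^\la$ and $\binom{n}{\mu}\geq\binom{n}{\la}$. The unit circle is $\TT$, and $\sigma$ is the uniform probability measure on a circle or a torus.

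\subsection{Branching and duality}
The identities in this subsection are from \cite[VI.4--VI.7]{Mac95}. The Cauchy identity states that
\begin{align}
\label{Cauchy}
\prod_{i=1}^rG_\chi(u_i)=\sum_{\ell(\la)\leq r}\chi(Q_\la)P_\la(u_1,\ldots,u_r).
\end{align}
Let $\chi\cup\chi_0$ be the specialization with generating function $G_\chi G_{\chi_0}$. Then
\begin{align}
\label{Branching}
(\chi\cup\chi_0)(Q_\la)=\sum_{\mu\subseteq\la}\chi(Q_\mu)\,\chi_0(Q_{\la/\mu}).
\end{align}
For $r\geq\ell(\la)$, the number $\chi_0(Q_{\la/\mu})$ is the coefficient of $P_\la$ in $P_\mu(u_1,\ldots,u_r)\prod_iG_{\chi_0}(u_i)$.

If $G_{\chi_0}=\Pi(xu)$, this coefficient vanishes unless $\la/\mu$ is a horizontal strip, and then it equals $\varphi_{\la/\mu}x^{|\la/\mu|}$. Here $\varphi_{\la/\mu}$ is a product of ratios $b_\la(\square)/b_\mu(\square)$ over certain boxes of $\la$. For a box with arm $a$ and leg $l$,
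\begin{align*}
b_\la(\square)=\frac{1-q^at^{l+1}}{1-q^{a+1}t^l},\qquad\text{and}\qquad b_\la=\prod_{\square\in\la}b_\la(\square).
\end{align*}
A box outside the diagram contributes $1$. We have $|\log b_\la(\square)|\leq C\zeta^a$, and the boxes of a row have distinct arms. Therefore
\begin{align}
\label{RowBound}
C^{-\ell(\la)}\leq b_\la\leq C^{\ell(\la)},\qquad 0<\varphi_{\la/\mu}\leq C^{\ell(\la)}.
\end{align}

If $G_{\chi_0}=1+xu$, the coefficient vanishes unless $\la/\mu$ is a vertical strip, and then it equals $\psi'_{\la/\mu}x^{|\la/\mu|}$ with $\psi'_{\la/\mu}>0$. When $\la/\mu$ is a single box in row $j$,
\begin{align*}
\psi'_{\la/\mu}=\prod_{i<j}\frac{(1-q^{\la_i-\la_j}t^{j-i+1})(1-q^{\la_i-\la_j+1}t^{j-i-1})}{(1-q^{\la_i-\la_j}t^{j-i})(1-q^{\la_i-\la_j+1}t^{j-i})}.
\end{align*}
This is the coefficient of $P_\la$ in $p_1P_\mu$. It equals $1$ for $j=1$, and otherwise
\begin{align}
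\label{EdgeBound}
|\log\psi'_{\la/\mu}|\leq C\zeta^{\la_{j-1}-\la_j}.
\end{align}

\begin{lemma}
\label{Easy}
If \eqref{Inequalities} holds, then for all $\la$
\begin{align*}
|\rho(z,w,c)(P_\la)|\leq\rho(|z|,|w|,|c|)(P_\la)\leq\rho(\alpha,\beta,\gamma)(P_\la).
\end{align*}
\end{lemma}

\begin{proof}
By the formulas above, $\rho(z,w,c)(P_\la)$ is a linear combination of products $m_\mu(z)m_\nu(w)c^k$ with non-negative coefficients, where $m_\mu$ is the monomial symmetric function. This gives the first inequality. The function $m_\mu(e^{x_1},\ldots,e^{x_r})$ is symmetric, convex and non-decreasing, so it is monotone under weak majorization \cite[Ch.~3]{MOA11}. Hence $m_\mu(|z_1|,\ldots,|z_r|)\leq m_\mu(\alpha)$ whenever $z_r\neq 0$, and so $m_\mu(|z|)\leq m_\mu(\alpha)$. The same applies to $w$.
\end{proof}

The \emph{dual} $\chi'$ of $\chi$ is defined by $\chi'(p_k)=(-1)^{k-1}\frac{1-t^k}{1-q^k}\chi(p_k)$. We always consider it with the parameters $(t,q)$ in place of $(q,t)$. Duality respects the operation $\cup$, and
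\begin{align}
\label{Duality}
\chi'\big(P_{\la'}(t,q)\big)=\chi\big(Q_\la(q,t)\big),\qquad \rho_{q,t}(z,w,c)'=\rho_{t,q}\Big(w,z,\frac{1-q}{1-t}\,c\Big).
\end{align}
By \eqref{RowBound} and \eqref{Duality} it preserves positivity, temperedness and domination.

\subsection{Dimensions}

\begin{lemma}
\label{Dimensions}
Let $|\la|=n$ and $\ell(\la)\leq r$.
\begin{enumerate}[\rm(i)]
\item $C^{-n}f^\la\leq\dim\la\leq C^nf^\la$.
\item $1/f^\la\leq 2^{r^2}\prod_{i=1}^r(2/i)^{\la_i}$.
\item If $r$ is fixed and $\la_r\to\infty$, then $\dim\la\geq e^{-o(n)}\binom{n}{\la}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\dim\la$ is a sum over the $f^\la$ paths from $\emptyset$ to $\la$ in the Young graph, with edge weights $\psi'$. So (i) follows from \eqref{EdgeBound}.

The product of the hook lengths in row $i$ is at most $\la_i!\binom{\la_i+r-1}{r-1}$. By the hook formula,
\begin{align}
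\label{Hook}
f^\la\geq\binom{n}{\la}\Big/\min\Big(2^{n+r^2},\,(n+1)^{r^2}\Big).
\end{align}
The row group and the column group of a tableau intersect trivially, so $\binom{n}{\la}\geq\prod_j\la_j'!=\prod_i i^{\la_i}$. This proves (ii).

For (iii) fix an integer $k\geq 1$. Put $\delta=(r-1,\ldots,1,0)$ and $\nu_i=\la_i-k(r-1)$, so that $k\delta+\nu\subseteq\la$. Translate each path from $\emptyset$ to $\nu$ by $k\delta$, and complete it to a path from $\emptyset$ to $\la$ using $kr(r-1)$ more edges. By \eqref{EdgeBound} the translated edges have weight at least $\exp(-C\zeta^k)$, and the others have weight at least $e^{-C}$. By \eqref{Hook} we have $f^\nu\geq(n+1)^{-(k+1)r^2}\binom{n}{\la}$. As $k$ is arbitrary, (iii) follows.
\end{proof}

\subsection{Scalar product on the torus}
For symmetric Laurent polynomials in $r$ variables put
\begin{align*}
\langle f,g\rangle=\frac{1}{r!}\int_{\TT^r}f(u)g(u^{-1})\prod_{i\neq j}\Pi(u_i/u_j)^{-1}\,d\sigma(u).
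\end{align*}
The weight is continuous and non-negative. The $P_\la$ with $\ell(\la)\leq r$ are orthogonal, and
\begin{align}
\label{Norm}
N_\la:=b_\la\langle P_\la,P_\la\rangle=\prod_{i=1}^r\frac{(t;q)_\infty\,(q^{\la_i+1}t^{r-i};q)_\infty}{(q;q)_\infty\,(q^{\la_i}t^{r-i+1};q)_\infty}.
\end{align}
See \cite[VI.(9.5) and VI.9, Ex.~1]{Mac95}; these identities are analytic in $|q|,|t|<1$. In particular $C^{-r}\leq\langle P_\la,P_\la\rangle\leq C^r$. By the Cauchy-Schwarz inequality, every symmetric polynomial $f$ satisfies
\begin{align}
\label{Coefficient}
\big|\text{coefficient of $P_\la$ in $fP_\mu$}\big|\leq C^r\max_{\TT^r}|f|.
\end{align}
In particular, in $r$ variables $m_\nu$ is a linear combination of the $P_\mu$ with $\mu\leq\nu$, with coefficients at most $C^rr!$ in modulus.

\subsection{An upper bound and a lower bound}

\begin{lemma}
\label{Upper}
Let $\theta=\rho(\alpha,\beta,\gamma)$ for a non-negative triple, and let $R>0$, $s>1$. Let $m$ be the number of $i$ with $\alpha_iR>1/2$, and obtain $\theta_0$ from $\theta$ by deleting $\alpha_1,\ldots,\alpha_m$. Put $a_i=\max(s\alpha_i,1/R)$. Then for $\ell(\mu)\leq r$
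\begin{align*}
\theta(Q_\mu)\leq\Big(\frac{Cs}{s-1}\Big)^{rm}G_{\theta_0}(R)^r\,a^\mu.
\end{align*}
\end{lemma}

\begin{proof}
Set all $u_i=R$ in \eqref{Cauchy}. Since $P_\nu(R,\ldots,R)\geq R^{|\nu|}$, we get $\theta_0(Q_\nu)\leq G_{\theta_0}(R)^rR^{-|\nu|}$ for $\ell(\nu)\leq r$. By \eqref{Branching}, $\theta(Q_\mu)$ is a sum over the ways to remove $m$ successive horizontal strips from $\mu$. If their sizes are $k_1,\ldots,k_m$, then by \eqref{RowBound} the corresponding term is at most
\begin{align*}
C^{rm}G_{\theta_0}(R)^rR^{-|\mu|}\prod_{j=1}^m(a_jR)^{k_j}s^{-k_j}.
\end{align*}
Any $j$ of the strips contain at most $j$ boxes of each column, so $k_1+\cdots+k_j\leq\mu_1+\cdots+\mu_j$. The numbers $a_jR$ are non-increasing and at least $1$. Hence $R^{-|\mu|}\prod_j(a_jR)^{k_j}\leq a^\mu$. Finally, a strip is determined by the lengths of its $r$ rows, so the sum of $\prod_js^{-k_j}$ over all terms is at most $(1-1/s)^{-rm}$.
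\end{proof}

\begin{lemma}
\label{Lower}
Let $z=(z_1,\ldots,z_r)$ with $|z_1|\geq\cdots\geq|z_r|>0$, and let $\chi=\rho(z,0,0)\cup\chi_0$. Suppose $G_{\chi_0}$ is holomorphic in a neighborhood of the disc $|u|\leq 1/|z_r|$, and $\Gamma:=\prod_{i=1}^rG_{\chi_0}(1/z_i)\neq 0$. Then there are $K,\varepsilon>0$ such that for $\ell(\la)\leq r$ and $n=|\la|$
\begin{align}
\label{Asymptotics}
|\chi(P_\la)-\Gamma P_\la(z)|\leq K(n+1)^K|z|^\la e^{-\varepsilon\la_r}.
\end{align}
Moreover, the following statements hold.
\begin{enumerate}[\rm(i)]
\item If $\dim\la\cdot|\chi(P_\la)|\leq A^{|\la|}$ for all $\la$, then $|z_1|+\cdots+|z_r|\leq A$.
\item If $\chi$ is dominated by $\rho(\alpha,\beta,\gamma)$ for a non-negative triple, then $|z_1\cdots z_r|\leq\alpha_1\cdots\alpha_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $K$ may depend on $z$ and $\chi_0$. Expanding $Q_\mu(z)$ over chains of horizontal strips and using \eqref{RowBound}, we get
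\begin{align}
\label{Monomial}
|P_\mu(z)|\leq K(|\mu|+1)^{r^2}|z|^\mu.
\end{align}
Let $H_k$ be the homogeneous component of degree $k$ of $\prod_{i=1}^rG_{\chi_0}(u_i)$. By the Cauchy estimates there is $s<1$ such that
\begin{align*}
\max_{\TT^r}|H_k|\leq K(s|z_r|)^k,\qquad |H_k(z^{-1})|\leq Ks^k.
\end{align*}
Identity \eqref{Branching} can be written as
\begin{align*}
\chi(P_\la)=\sum_{\mu}\frac{N_\mu}{N_\la}X_\mu,\qquad X_\mu:=P_\mu(z)\,\frac{\langle P_\mu H_{n-|\mu|},P_\la\rangle}{\langle P_\mu,P_\mu\rangle},
\end{align*}
where $X_\mu=0$ unless $\mu\subseteq\la$. If $\mu\subseteq\la$ and $|\mu|=n-k$, then $|z|^\mu\leq|z|^\la|z_r|^{-k}$. So \eqref{Coefficient} and \eqref{Monomial} give
\begin{align*}
\sum_{|\mu|=n-k}|X_\mu|\leq K(n+1)^K|z|^\la s^k.
\end{align*}
Thus the terms with $k>\la_r/2$ fit into the right hand side of \eqref{Asymptotics}.

Let $k\leq\la_r/2$. Then $\mu_r\geq\la_r/2$, and $N_\mu/N_\la=1+O(\zeta^{\la_r/2})$ by \eqref{Norm}. Further, $P_\la(u)$ is divisible by $(u_1\cdots u_r)^{\la_r}$, so $P_\la(u)H_k(u^{-1})$ is a symmetric polynomial. Its scalar product with $P_\mu$ is $\langle P_\mu H_k,P_\la\rangle$. Evaluating its orthogonal expansion at $z$, we find
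\begin{align*}
\sum_{|\mu|=n-k}X_\mu=P_\la(z)H_k(z^{-1}).
\end{align*}
Since $\sum_kH_k(z^{-1})=\Gamma$, this proves \eqref{Asymptotics}.

For (ii) take $\la=(N^r)$, for which $P_\la(z)=(z_1\cdots z_r)^N$. Letting $N\to\infty$ in \eqref{Asymptotics} and lemma \ref{Upper}, we get $|z_1\cdots z_r|\leq\prod_{i\leq r}\max(s\alpha_i,1/R)$ for all $s>1$ and $R>0$. The claim follows.

For (i) let $\kappa_i=\lceil x|z_i|\rceil$ with $x>0$, and put $n=N|\kappa|$. The partition $\kappa$ is constant on each block of equal moduli $|z_i|$. Hence every monomial of $m_\kappa(z)$ other than $z^\kappa$ has strictly smaller modulus, and $m_{N\kappa}(z)=z^{N\kappa}(1+o(1))$ as $N\to\infty$. By \eqref{Coefficient}, some $\mu\leq N\kappa$ with $\ell(\mu)\leq r$ has $|P_\mu(z)|\geq N^{-K}|z|^{N\kappa}$. For this $\mu$ we have $\mu_r\geq N\kappa_r\geq N$ and $|z|^\mu\leq|z|^{N\kappa}$. So \eqref{Asymptotics} and lemma \ref{Dimensions}(iii) yield
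\begin{align*}
A^n\geq\dim\mu\cdot|\chi(P_\mu)|\geq e^{-o(n)}\binom{n}{N\kappa}|z|^{N\kappa}.
\end{align*}
By Stirling's formula $A\geq\prod_i(|z_i|\,|\kappa|/\kappa_i)^{\kappa_i/|\kappa|}$. As $x\to\infty$, the right hand side tends to $\sum_i|z_i|$.
\end{proof}

\section{From Macdonald functions to meromorphic functions}
\label{Minors}
\subsection{What is needed for theorem \ref{Growth}}
Lemma \ref{Lower} controls the poles of $G_\chi$, and by duality its zeros, provided that $G_\chi$ is meromorphic. Two things are missing:
\begin{enumerate}
\item a meromorphic continuation of $G_\chi$ to the whole plane;
\item a bound on the growth of what remains once the poles are removed.
\end{enumerate}
For $q=t$ the values $\chi(P_\la)$ are minors of a Toeplitz matrix, and both can be attacked by linear algebra. Macdonald functions are not such minors. However, the minors of size $r$ lie in the span of the $Q_\mu$ with at most $r$ rows. An element of this span is determined by its restriction to $r$ variables, and there it can be estimated on a torus.

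\subsection{Toeplitz minors}
For a power series $F=\sum_jf_ju^j$ with $f_0=1$ put $S_\la[F]=\det[f_{\la_i-i+j}]$, where $f_j=0$ for $j<0$. Given integers $M\geq r\geq 1$ and a radius $R>0$, define
\begin{align*}
\NN(F)=\max_{\la\subseteq(M^r)}|S_\la[F]|\,R^{|\la|},\qquad L=\log\frac{2M}{r}.
\end{align*}
Note that $\NN(F)\geq 1$, $L\geq\log 2$ and $rL\leq M$. The rectangle $(M^r)$ contains $\binom{M+r}{r}\leq(2eM/r)^r$ partitions.

By the branching rule for Schur functions, $S_\la[(1+yu)F]$ is the sum of $y^{|\la/\mu|}S_\mu[F]$ over vertical strips $\la/\mu$. Likewise $S_\la[F/(1-yu)]$ is the same sum over horizontal strips, and such a strip has at most $M$ boxes. Therefore
\begin{align}
\label{TimesZero}
\NN\big((1+yu)F\big)&\leq(1+|y|R)^r\,\NN(F),\\
\label{TimesFarPole}
\NN\big(F/(1-yu)\big)&\leq(1-|y|R)^{-r}\,\NN(F)\qquad\text{if }|y|R<1,\\
\label{TimesNearPole}
\NN\big(F/(1-yu)\big)&\leq(2eM/r)^r\max(1,|y|R)^M\,\NN(F).
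\end{align}
The minors are polynomials in finitely many coefficients, so these inequalities can be applied to convergent infinite products as well.

\begin{proposition}
\label{Transfer}
Let $a_1\geq\cdots\geq a_r\geq 1/R$, and suppose $|\chi(Q_\mu)|\leq Ba^\mu$ whenever $\ell(\mu)\leq r$. Put $\xi_i=\log(a_iR)$ and $\Xi=\sum_{i=1}^r(\xi_i+\xi_i^2)$. Then for all $M\geq r$
\begin{align*}
\log\NN(G_\chi)\leq\log B+C\big(M\Xi+r^2L\big).
\end{align*}
\end{proposition}

\begin{proof}
Let $\la\subseteq(M^r)$ and $n=|\la|$. Put $S_\la=\det[g_{\la_i-i+j}]_{i,j=1}^r\in\Lambda$, so that $\chi(S_\la)=S_\la[G_\chi]$. Each term of the determinant is a product of $r$ one-row functions. By the Pieri formula,
\begin{align*}
S_\la=\sum_{\ell(\mu)\leq r}c_\mu Q_\mu.
\end{align*}
Restrict this identity to $r$ variables and write $S_\la(x_1,\ldots,x_r)=\sum_\nu d_\nu m_\nu$. Let $\mathcal{M}$ be the maximum of $|S_\la(x)|$ on the torus $|x_i|=a_i$. Then $|d_\nu|a^\nu\leq\mathcal{M}$. By \eqref{Coefficient} and \eqref{RowBound},
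\begin{align*}
|c_\mu|a^\mu\leq C^rr!\sum_{\nu\geq\mu}|d_\nu|a^\mu\leq C^rr!\,(n+1)^r\mathcal{M}.
\end{align*}
Hence $|\chi(S_\la)|\leq BC^rr!\,(n+1)^{2r}\mathcal{M}$. Since $n\leq rM$, this is at most $Be^{Cr^2L}\mathcal{M}$.

It remains to estimate $\mathcal{M}R^n$. We have $S_\la(x)=S_\la[F_x]$ with
\begin{align*}
F_x(u)=\prod_{i=1}^r\prod_{j\geq 0}\frac{1-tq^jx_iu}{1-q^jx_iu}.
\end{align*}
Start from $\NN(1)=1$ and insert the factors one by one. Fix $i$. By \eqref{TimesZero} and \eqref{TimesFarPole}, all the factors with $|q|^je^{\xi_i}\leq 1/2$ together increase $\log\NN$ by at most $Cr$. There are at most $C(1+\xi_i)$ other factors. By \eqref{TimesZero} and \eqref{TimesNearPole}, each of them increases $\log\NN$ by at most $2M\xi_i+CrL$. Using $rL\leq M$, we see that the total for this $i$ is at most $C\big(M(\xi_i+\xi_i^2)+rL\big)$. Summing over $i$ gives $\log\NN(F_x)\leq C(M\Xi+r^2L)$.
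\end{proof}

\subsection{Minors control singularities and growth}
The meromorphic continuation will come from the following classical result. Up to sign, the determinants in it are the Hankel determinants of $F$.

\begin{theorem}[Hadamard \cite{Had92}]
\label{Hadamard}
Let $F$ be holomorphic near $0$. Put $l_0=1$ and $l_r=\limsup_{M\to\infty}|S_{(M^r)}[F]|^{1/M}$. If $l_1,\ldots,l_r>0$, then $F$ continues meromorphically, with at most $r$ poles, to the disc $|u|<l_r/l_{r+1}$. For $l_{r+1}=0$ this disc is the whole plane.
\end{theorem}

The growth bound will come from the next lemma.

\begin{lemma}
\label{Arc}
Let $F=\sum_jf_ju^j$ be entire, with $f_0=1$. Suppose $M\geq r$ and
\begin{align}
\label{Tail}
\sum_{j>M}|f_j|R^j\leq 1.
\end{align}
Then for every measurable $E\subseteq\TT$
\begin{align*}
\int_E\log|F(Ru)|\,d\sigma(u)\leq\frac{\sigma(E)}{r}\log\NN(F)+CrL.
\end{align*}
\end{lemma}

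\begin{proof}
After rescaling we may take $R=1$. Consider the matrix $\mathsf{F}=[f_{j-i}]$ with $0\leq i<r$ and $0\leq j<M+r$. Its maximal minors are the $S_\la[F]$ with $\la\subseteq(M^r)$. By the Cauchy-Binet formula $\det\mathsf{F}\mathsf{F}^*\leq(2eM/r)^r\NN(F)^2$. So the least singular value of $\mathsf{F}$ is at most $(2eM/r)^{1/2}\NN(F)^{1/r}$.

This means that there is a polynomial $W$ of degree less than $r$, of norm $1$ in $L^2(\TT)$, such that the first $M+r$ coefficients of $WF$ have $\ell^2$-norm at most $(2eM/r)^{1/2}\NN(F)^{1/r}$. The remaining coefficients of $WF$ are also coefficients of $W\sum_{j>M}f_ju^j$, which has norm at most $1$ by \eqref{Tail}. Thus
\begin{align*}
\|WF\|_2\leq 4(M/r)^{1/2}\,\NN(F)^{1/r}.
\end{align*}
We may assume $\sigma(E)>0$. By concavity of the logarithm,
\begin{align*}
\int_E\log|WF|\,d\sigma\leq\frac{\sigma(E)}{2}\log\frac{\|WF\|_2^2}{\sigma(E)}\leq\frac{\sigma(E)}{r}\log\NN(F)+CL.
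\end{align*}

It remains to remove $W$. Factor it into linear terms and apply Jensen's formula. This shows that the sum of the moduli of its coefficients is at most $2^r\exp\int\log|W|\,d\sigma$. That sum is at least $1$, so $\int\log|W|\,d\sigma\geq-r\log 2$. Also $\int\log^+|W|\,d\sigma\leq\|W\|_2=1$. Hence $-\int_E\log|W|\,d\sigma\leq 1+r\log 2$, and the lemma follows.
\end{proof}

\section{Proof of the main result}
\label{Proof}
\subsection{Tempered and dominated specializations}
\label{ProofGrowth}
\begin{proof}[Proof of theorem \ref{Growth}]
The ``if'' part of (ii) is lemma \ref{Easy}. A positive specialization is tempered, by \eqref{Entrywise} and lemma \ref{Dimensions}(i). So lemma \ref{Easy} also gives the ``if'' part of (i), and every dominated specialization is tempered.

Let $\chi$ be tempered and write $G=G_\chi$. We construct its reduced triple. Along the way we check \eqref{Inequalities} in the case where $\chi$ is dominated by $\theta=\rho(\alpha,\beta,\gamma)$. The constants $A$ and $K$ may depend on $\chi$, but not on $r,M,R$.

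\medskip
\emph{Step 1: $G$ is meromorphic in $\CC$.} By \eqref{RowBound} and lemma \ref{Dimensions}(ii), there is $A$ such that
\begin{align*}
|\chi(Q_\mu)|\leq 2^{r^2}\prod_{i=1}^r(A/i)^{\mu_i}\qquad\text{whenever }\ell(\mu)\leq r.
\end{align*}
The case $r=1$ shows that $G$ converges near $0$. Apply proposition \ref{Transfer} with $a_i=\max(A/i,1/R)$. Here
\begin{align*}
\Xi\leq\int_0^{AR}\Big(\log\frac{AR}{x}+\log^2\frac{AR}{x}\Big)dx=3AR,
\end{align*}
so for all $M\geq r\geq 1$ and $R>0$
\begin{align}
\label{Crude}
\log\NN(G)\leq K(MR+r^2L).
\end{align}
Taking $R=r$ and letting $M\to\infty$, we get $l_r\leq(e^K/r)^r$. Hence either some $l_r$ vanishes, or the ratios $l_r/l_{r+1}$ are unbounded. In both cases theorem \ref{Hadamard} continues $G$ to the whole plane.

\medskip
\emph{Step 2: the sequence $z$.} In the disc $|u|<1/\zeta$ the function $\Pi$ has no zeros and a single simple pole, at $u=1$. Put $G^{(0)}=G$. Given $G^{(i-1)}$, let $1/z_i$ be one of its poles of least modulus, and put $G^{(i)}=G^{(i-1)}/\Pi(z_iu)$. If there are no poles, put $z_i=0$. For $z_i\neq 0$ this step lowers the order of the pole at $1/z_i$ by one. It changes no other zero or pole in the disc $|u|<1/(\zeta|z_i|)$.

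It follows that $|z_1|\geq|z_2|\geq\cdots$. Suppose $|z_i|$ had a limit $x>0$. Then every late enough step would decrease the finite number of poles in the disc $|u|\leq 1/x$, which is absurd. So $z_i\to 0$.

Call $r$ a \emph{break} of $z$ if $|z_r|>|z_{r+1}|$. For a break $r$, the function $G^{(r)}$ is holomorphic in $|u|<1/|z_{r+1}|$. We claim that it does not vanish at $1/z_i$ for $i\leq r$. Indeed, this point is a pole of $G^{(i-1)}$. From then on its order changes only at the steps $j$ with $z_j=z_i$, and each of them lowers the order of an existing pole by one. So no zero can appear there.

Thus lemma \ref{Lower} applies at every break. Together with lemma \ref{Dimensions}(i), its part (i) bounds $|z_1|+\cdots+|z_r|$ uniformly in $r$. So $z$ is summable. In the dominated case, part (ii) gives $|z_1\cdots z_r|\leq\alpha_1\cdots\alpha_r$ at every break. This also holds trivially for $r=0$ and when $z_r=0$. Before the first break and between consecutive breaks, $\log|z_1\cdots z_r|$ is linear in $r$, while $\log(\alpha_1\cdots\alpha_r)$ is concave. Hence the inequality holds for all $r$.

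\medskip
\emph{Step 3: the sequence $w$.} By step 2 the function $G^{(\infty)}=G/\prod_i\Pi(z_iu)$ is entire and does not vanish at any $1/z_i$. List its zeros with multiplicity as $-1/w_1,-1/w_2,\ldots$, with $|w_1|\geq|w_2|\geq\cdots$. Then $z_i+w_j\neq 0$ unless both terms vanish.

Let $r$ be a break of $w$, and write
\begin{align*}
\chi=\rho\big(z,(w_1,\ldots,w_r),0\big)\cup\chi_1.
\end{align*}
The function $G_{\chi_1}$ is holomorphic and has no zeros in the disc $|u|<1/|w_{r+1}|$. So the series for its logarithm in \eqref{Generating} converges in this disc. Passing to the dual multiplies the coefficients of this series by bounded factors. Hence $G_{\chi_1'}$ is also holomorphic and has no zeros there. By \eqref{Duality},
\begin{align*}
\chi'=\rho_{t,q}\big((w_1,\ldots,w_r),0,0\big)\cup\chi_0,\qquad G_{\chi_0}(u)=G_{\chi_1'}(u)\prod_i(1+z_iu).
\end{align*}
Since $z_i+w_j\neq 0$, we have $G_{\chi_0}(1/w_j)\neq 0$ for $j\leq r$. So lemma \ref{Lower} applies to $\chi'$. As in step 2, we conclude that $w$ is summable. In the dominated case we also get $|w_1\cdots w_r|\leq\beta_1\cdots\beta_r$ for all $r$.

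\medskip
\emph{Step 4: the remaining factor is $e^{cu}$.} We now know that
\begin{align*}
G(u)=e^{h(u)}\prod_i\Pi(z_iu)\prod_j(1+w_ju),
\end{align*}
where $h$ is entire and $h(0)=0$. Consider the entire function $F=G\prod_i(z_iu;q)_\infty$. It has the form $F=e^hD$, where $D=\prod_j(1+y_ju)$ for a summable sequence $y$.

For any summable $y$ we have $\sum_j\log(1+|y_j|R)=o(R)$ as $R\to\infty$. Also $\int\log|D(Ru)|\,d\sigma\geq 0$ by Jensen's formula. These two facts and \eqref{TimesZero} give
\begin{align}
\label{Negligible}
\int_\TT\big|\log|D(Ru)|\big|\,d\sigma=o(R),\qquad \frac1r\log\NN(F)\leq\frac1r\log\NN(G)+o(R),
\end{align}
where the error terms do not depend on $r$ or $M$.

Let $T(R)=\int\log^+|F(Ru)|\,d\sigma$ be the Nevanlinna characteristic of $F$. Apply lemma \ref{Arc} to the set where $|F(Ru)|>1$, and use \eqref{Crude} and \eqref{Negligible}. For $R\geq 1$ and $M\geq r$ satisfying \eqref{Tail}, we obtain
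\begin{align}
\label{Characteristic}
T(R)\leq K\Big(\frac{MR}{r}+rL\Big).
\end{align}

We claim that the continuous function $\tau(R)=T(R)/R$ is bounded on $[1,\infty)$. Suppose it is not. Then there are radii $R\geq 1$, with $\tau=\tau(R)$ arbitrarily large, such that
\begin{align}
\label{Borel}
\tau\big((1+2\eta)R\big)\leq 2\tau,\qquad\text{where }\eta=\tau^{-1/8}.
\end{align}
This is Borel's classical argument. If \eqref{Borel} failed whenever $\tau(R)$ is large, we could iterate the map $R\mapsto(1+2\eta)R$, and $\tau$ would at least double each time. The numbers $\eta$ would then decay geometrically. So the radii would stay bounded while $\tau$ tends to infinity, contradicting continuity.

Take such an $R$ with $\tau\geq 1$. By \eqref{Borel}, $T((1+2\eta)R)\leq 6R\tau$. The Poisson inequality for the subharmonic function $\log^+|F|$ gives
\begin{align*}
\log|F(u)|\leq\frac{2+3\eta}{\eta}\,T\big((1+2\eta)R\big)\leq\frac{30R\tau}{\eta}\qquad\text{for }|u|=(1+\eta)R.
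\end{align*}
By the Cauchy estimates, the sum in \eqref{Tail} is at most $\eta^{-1}(1+\eta)^{-M}e^{30R\tau/\eta}$. Since $\log(1+\eta)\geq\eta/2$, condition \eqref{Tail} holds for $M=\lceil 62R\tau^{5/4}\rceil$. With $r=\lceil R\tau^{1/2}\rceil$, inequality \eqref{Characteristic} gives
\begin{align*}
\tau\leq K\big(\tau^{3/4}+\tau^{1/2}\log(126\,\tau)\big).
\end{align*}
This is false for large $\tau$, which proves the claim.

So $T(R)=O(R)$. We have $\re h=\log|F|-\log|D|$, and $\re h$ has mean zero on every circle centered at $0$. By \eqref{Negligible} it follows that $\int|\re h(Ru)|\,d\sigma=O(R)$. The $k$-th Taylor coefficient of $h$ is at most $2R^{-k}$ times this integral in modulus. Hence $h(u)=cu$, and $\chi=\rho(z,w,c)$ with a reduced triple. This proves (i).

\medskip
\emph{Step 5: in the dominated case $|c|\leq\gamma$.} Use lemma \ref{Upper} with $s=2$. As $R\to\infty$, summability of $\alpha$ and $\beta$ and dominated convergence give
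\begin{gather*}
m\leq\sum_i\min(1,2\alpha_iR)=o(R),\qquad \Xi\leq\sum_i\Big(\log^+(2\alpha_iR)+\big(\log^+(2\alpha_iR)\big)^2\Big)=o(R),\\
\log G_{\theta_0}(R)\leq\gamma R+CR\sum_{i>m}\alpha_i+\sum_j\log(1+\beta_jR)=\gamma R+o(R).
\end{gather*}
So proposition \ref{Transfer} applies with $\frac1r\log B\leq\gamma R+o(R)$.

The function $F=e^{cu}D$ is of exponential type. Hence \eqref{Tail} holds for $M=\lceil KR\rceil$ and all $R\geq 1$, with a suitable $K\geq 1$. Fix $0<\delta<1$ and take $r=\lceil\delta R\rceil$. By proposition \ref{Transfer} and \eqref{Negligible},
\begin{align*}
\frac1r\log\NN(F)\leq\gamma R+C\delta R\log\frac{2K}{\delta}+o(R).
\end{align*}
Let $E$ be the arc of measure $\eta<1/2$ centered at a point $u$ with $cu=|c|$. By \eqref{Negligible},
\begin{align*}
\int_E\log|F(Ru)|\,d\sigma\geq\eta|c|R\cos(\pi\eta)-o(R).
\end{align*}
Substitute both estimates into lemma \ref{Arc}, divide by $R$ and let $R\to\infty$. We get
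\begin{align*}
\eta|c|\cos(\pi\eta)\leq\eta\gamma+C\delta\log\frac{2K}{\delta}.
\end{align*}
Letting first $\delta\to 0$ and then $\eta\to 0$ gives $|c|\leq\gamma$. This proves (ii).
\end{proof}

\subsection{Dimension one}
\begin{proof}[Proof of theorem \ref{Kerov}]
The ``if'' part is contained in lemma \ref{Easy}. Let $\theta$ be positive. It is tempered, so it has a reduced triple $(z,w,c)$. Let $r$ be a break of $z$. By step 2 we may apply \eqref{Asymptotics}, and for $\ell(\mu)\leq r$ it gives
\begin{align*}
P_\mu(z_1,\ldots,z_r)=\lim_{N\to\infty}\frac{\theta(P_{\mu+(N^r)})}{\theta(P_{(N^r)})}\geq 0.
\end{align*}
So the evaluation at $(z_1,\ldots,z_r)$ is a positive specialization. By \eqref{Entrywise} it satisfies the hypothesis of lemma \ref{Lower}(i) with $G_{\chi_0}=1$ and $A=z_1+\cdots+z_r$. Hence $\sum_{i\leq r}|z_i|\leq\sum_{i\leq r}z_i$, and all $z_i$ are non-negative. By \eqref{Duality} so are all $w_j$.

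The number $c$ is now real, because $\theta(g_1)$ is real. Suppose $c<0$. Then \eqref{Branching} shows that $\theta$ is dominated by $\theta\cup\rho(0,0,-c)=\rho(z,w,0)$. Theorem \ref{Growth}(ii) gives $|c|\leq 0$, a contradiction.
\end{proof}

\subsection{Arbitrary dimension}
\begin{proof}[Proof of theorem \ref{Main}, part I]
Clearly (b) implies (a).

\emph{(a) implies (c).} Condition (c) passes to subquotients, so assume that $\Theta$ is positive. In the operator norm of $\ell^\infty$, inequality \eqref{Entrywise} gives $\dim\la\cdot\|\Theta(P_\la)\|\leq\|\Theta(p_1)\|^{|\la|}$. By lemma \ref{Dimensions}(i), the norms $\|\Theta(g_k)\|$ grow at most exponentially and every eigenvalue is tempered. Now apply theorem \ref{Growth}(i).

\emph{(c) implies (b).} Let $d=\dim V$. We first find a non-negative triple, with specialization $\theta_0$, and a constant $K$ such that
\begin{align}
\label{NormDomination}
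\|\Theta(P_\la)\|\leq K\theta_0(P_\la)\qquad\text{for all }\la.
\end{align}
A union of such specializations dominates each of them. So it is enough to do this on one generalized eigenspace in $V\otimes\CC$, with eigenvalue $\chi=\rho(z,w,c)$.

Taking the logarithm of $\sum_k\Theta(g_k)u^k$ near $u=0$ shows that $\|\Theta(p_k)\|\leq A^k$ for some $A>0$. On our subspace $\Theta(p_k)=\chi(p_k)+Y_k$. The $Y_k$ commute, satisfy $\|Y_k\|\leq 2A^k$, and any product of $d$ of them vanishes. For $|x|=2A$ put
\begin{align*}
Y(x)=\sum_{k\geq 1}\frac{Y_k}{kx^k},\qquad \mathcal{D}_x=\sum_{k\geq 1}kx^k\frac{\partial}{\partial p_k}.
\end{align*}
The average of $Y(x)\mathcal{D}_x$ over this circle is $\sum_kY_k\,\partial/\partial p_k$. So Taylor's formula in the variables $p_k$ reads
\begin{align*}
\Theta(P_\la)=\sum_{m=0}^{d-1}\frac{1}{m!}\int_{|x_1|=\cdots=|x_m|=2A}Y(x_1)\cdots Y(x_m)\,\chi(\mathcal{D}_{x_1}\cdots\mathcal{D}_{x_m}P_\la)\,d\sigma.
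\end{align*}
The scalar factor in the integrand is the derivative $\partial^m/\partial s_1\cdots\partial s_m$ of $\chi_{s,x}(P_\la)$ at $s_1=\cdots=s_m=1$, where
\begin{align*}
\chi_{s,x}(p_k)=\chi(p_k)+\sum_{j=1}^m(s_j^k-1)x_j^k,\qquad\text{that is,}\quad G_{\chi_{s,x}}=G_\chi\prod_{j=1}^m\frac{\Pi(s_jx_ju)}{\Pi(x_ju)}.
\end{align*}
Now use the telescoping identity
\begin{align}
\label{Inverse}
\frac{1}{\Pi(u)}=\prod_{i\geq 1}\Pi(t^iu)\prod_{i\geq 0}(1-q^iu).
\end{align}
It shows that $\chi_{s,x}$ is obtained from $\chi$ by appending, for each $j$, the numbers $s_jx_j,tx_j,t^2x_j,\ldots$ to $z$ and the numbers $-x_j,-qx_j,-q^2x_j,\ldots$ to $w$. By lemma \ref{Easy}, one non-negative triple gives a specialization that dominates all $\chi_{s,x}$ with $m<d$, $|x_j|=2A$ and $|s_j-1|\leq 1$. The Cauchy estimates in the variables $s_j$ then give \eqref{NormDomination}.

Identify $V$ with the hyperplane in $\R^{d+1}$ on which the coordinates sum to zero. Let $J$ be the matrix with all entries $1/(d+1)$. Obtain $\theta$ from $\theta_0$ by multiplying its triple by $S\geq 1$, so that $\theta(P_\la)=S^{|\la|}\theta_0(P_\la)$. Let $\theta$ act on the constant vectors. Then $P_\la$ acts in $\Theta\oplus\theta$ by the matrix
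\begin{align*}
\theta(P_\la)J+\Theta(P_\la)(I-J).
\end{align*}
For $\la=\emptyset$ this is the identity. By \eqref{NormDomination}, a large enough $S$ makes its entries non-negative for all other $\la$ at once.
\end{proof}

\begin{proof}[Proof of theorem \ref{Main}, part II]
Let $\Theta$ be $\theta$-stochastic. Transposition does not change the eigenvalues, so assume $\Theta(f)v=\theta(f)v$ with all $v_i>0$. With respect to the norm $\max_i|x_i|/v_i$, the non-negative matrix $\Theta(P_\la)$ has norm $\theta(P_\la)$. So every eigenvalue is dominated by $\theta$. By theorems \ref{Kerov} and \ref{Growth}(ii), it lies in $\Omega(\theta)$.

For the converse, let $U$ be the cyclic permutation matrix of size $d$. Let $v$ be its eigenvector with eigenvalue $e^{2\pi\sqrt{-1}/d}$. The convex hull of the $d$-th roots of unity contains the disc of radius $s=\cos(\pi/d)$. So for each $y\in\CC$ we can choose a non-negative linear combination $[y]$ of powers of $U$ whose coefficients sum to $|y|$ and which satisfies $[y]v=sy\,v$.

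Substitute the commuting matrices $[z_i]$, $[w_j]$, $[c]$ for $z_i$, $w_j$, $c$ in $\rho(z,w,c)(f)$. The resulting series converge absolutely and define a representation $\Theta_1$ by circulant matrices. It is positive, by the expansion in the proof of lemma \ref{Easy}. It acts on $v$ by $\rho(sz,sw,sc)$, and on the constant vectors by $\theta_1=\rho(|z|,|w|,|c|)$.

Now let $J$ have all entries $1/d$, and put
\begin{align*}
\Theta(f)=\Theta_1(f)+\big(\theta(f)-\theta_1(f)\big)J.
\end{align*}
This map acts on the constant vectors by $\theta$, and agrees with $\Theta_1$ on the invariant hyperplane of vectors with zero sum. So it is a representation, and $\rho(sz,sw,sc)$ is its eigenvalue. It is positive, since $\theta_1(P_\la)\leq\theta(P_\la)$ by lemma \ref{Easy}.

Finally, $\Omega(\theta)$ is closed by theorem \ref{Growth}(ii), and $s\to 1$ as $d\to\infty$. This gives the last claim.
\end{proof}

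\begin{remark}
By \eqref{Generating} and \eqref{Inverse}, the specializations $\rho(z,w,c)$ are exactly those with $\chi(p_k)=\sum_ix_i^k-\sum_jy_j^k$ for all $k\geq 2$, where $x$ and $y$ are absolutely summable complex sequences. Also, $\|\Theta(g_k)\|$ grows at most exponentially if and only if $\|\Theta(p_k)\|$ does. So the class of representations described in part I of theorem \ref{Main} is the same for all $-1<q,t<1$.
\end{remark}

\end{document}
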